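\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lround}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
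\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Intersection cohomology of Thom--Sebastiani sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hodge structure on the intersection cohomology of every projective hypersurface $f_1(x_1)+\dots+f_l(x_l)=0$ in terms of invariants of the summands, which may have arbitrary singularities. The formula has no cancellation and follows the Clebsch--Gordan rule for $\SO(3)$. It extends Hyunsuk Kim's computation for sums of disjoint squarefree monomials. For instance, it gives the intersection cohomology of
$$\{f(x)+y_{11}\cdots y_{1d}+\dots+y_{l1}\cdots y_{ld}=0\}$$
for every form $f$ of degree $d$. We also prove a Thom--Sebastiani theorem for the local intersection cohomology of arbitrary holomorphic germs.
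\end{abstract}

\maketitle

\section{Introduction}

This article proves a Thom--Sebastiani theorem for intersection cohomology, with no restriction on the singularities of the summands.

For functions in disjoint sets of variables, write $f\oplus g=f(x)+g(y)$. The vanishing cohomology of $f\oplus g$ is the tensor product of those of $f$ and $g$ \cite{ST71,Mas01}. At an isolated singularity, the local intersection cohomology can be read off from the monodromy on the vanishing cohomology. This is no longer true for non-isolated singularities. An instance that matters for moduli is the family
\begin{equation}\label{eqn:Y}
Y_l=\{f(x_0,\dots,x_{m+1})+y_{11}\cdots y_{1d}+\dots+y_{l1}\cdots y_{ld}=0\}\subset\PP^{m+1+ld},
\end{equation}
which appears in Park's work on period maps of GIT moduli spaces \cite{Par25}. Kim found the singular cohomology of $Y_l$ for every $f$ \cite[Theorem 1.1]{Kim26}. He found the intersection cohomology in the case
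$$X_{l,d}=\{x_{11}\cdots x_{1d}+\dots+x_{l1}\cdots x_{ld}=0\}\subset\PP^{ld-1}.$$
It is of Hodge--Tate type, and its Poincar\'e polynomial is an alternating sum of truncated polynomials \cite[Theorem 1.5(3), Proposition 4.8]{Kim26}. To our knowledge this is the closest earlier result. The Newton polytope formulas for intersection cohomology in \cite{BB96,KS16} concern hypersurfaces transversal to the torus orbits, and those in \cite{TSa16} concern isolated singularities.

We need some notation. Let $X\subset\PP^{m+1}$ be a hypersurface, always taken with its reduced structure. For $0\le j\le m$, let $\IP^j(X)$ be the primitive part of $\IH^j(X,\QQ)$, taken modulo the constants if $j=0$. Put $\IP(X)=\bigoplus_j\IP^j(X)$. By hard Lefschetz, $\IP(X)$ carries the same information as $\IH^\bullet(X)$:
$$\IH^i(X)\simeq H^i(\PP^m)\oplus\bigoplus_{s\ge\max(0,\,i-m)}\IP^{i-2s}(X)(-s).$$

Let $f$ be a non-zero weighted homogeneous polynomial on $\CC^n$, with positive weights and positive degree. Let $\varphi_f$ be the vanishing cycles of $\QQ^H_{\CC^n}[n]$. Write $T=T_sT_u$ for the Jordan decomposition of the monodromy, $N$ for the logarithm of $T_u$, and $\iota$ for the inclusion of the origin. For $k\ge0$, we define
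$$\cK_k(f)\coloneqq\ker N\cap\im N^k\subset\varphi_f,\qquad I_k(f)\coloneqq\bigoplus_j\cH^j\iota^*\cK_k(f).$$
These objects are \emph{monodromic}, which means that they carry an automorphism $T_s$ of finite order. A monodromic object splits as $A=A_1\oplus A_{\ne1}$, where $A_1$ is the fixed part. We say that $A$ has \emph{weight $w$} if $A_1$ has weight $w$ and $A_{\neq1}$ has weight $w-1$ in the usual sense. The convolution $A\star B$ is recalled in \S\ref{sec:convolution}. It has the dimension of $A\otimes B$, and it equals $A\otimes B$ when $T_s$ is trivial on one factor.

\begin{theo}\label{theo:main}
Let $f$ and $g$ be weighted homogeneous polynomials, and let $n$ be the number of variables of $f$.
\begin{enumerate}
\item The monodromic Hodge structure $\cH^j\iota^*\cK_k(f)$ is pure of weight $n-k+j$.
\item If $f$ is a form defining $X\subset\PP^{n-1}$, with $n\ge2$, then $I_0(f)_1\simeq\IP(X)(-1)$.
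\item For every $c\ge0$, there is an isomorphism of monodromic $\QQ$-Hodge structures
$$I_c(f\oplus g)\simeq\bigoplus_{\substack{a,b\ge0\\|a-b|\le c\le a+b}}\big(I_a(f)\star I_b(g)\big)\left(-\lround{\frac{a+b-c}{2}}\right).$$
\end{enumerate}
Consequently, if $f_1,\dots,f_l$ are any non-zero forms of the same degree and $Z$ is the projective hypersurface defined by $f_1\oplus\dots\oplus f_l$, then
$$\IP(Z)\simeq\bigoplus\big(I_{k_1}(f_1)\star\dots\star I_{k_l}(f_l)\big)_1\left(1-\sum_{i=1}^l\lround{\frac{c_{i-1}+k_i-c_i}{2}}\right).$$
The sum is over non-negative integers $k_1,\dots,k_l$ and $c_0,\dots,c_l$ such that $c_0=c_l=0$ and $|c_{i-1}-k_i|\le c_i\le c_{i-1}+k_i$ for all $i$.
\end{theo}

\begin{rema}
The degree of each summand is recovered from its weight. The inequalities in (3) have no parity condition, so they are the Clebsch--Gordan rule for $\SO(3)$. Let $D_k$ be the irreducible representation of $\SO(3)$ of dimension $2k+1$. Then the isomorphism class of the representation $\bigoplus_kI_k(f)\otimes D_k$ is multiplicative in $f$. For $c=0$ the rule reads
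$$I_0(f\oplus g)\simeq\bigoplus_{k\ge0}\big(I_k(f)\star I_k(g)\big)(-k).$$
A naive K\"unneth formula would predict only the term $k=0$. The isomorphisms come from semisimplicity and are not canonical.
\end{rema}

For the hypersurfaces \eqref{eqn:Y}, the answer can be stated without vanishing cycles. Let $C(X)$ be the affine cone over $X\subset\PP^{m+1}$, and put
$$J_k(X)\coloneqq\bigoplus_j\cH^j\iota^*W_{m-k}\big(\QQ^H_{C(X)}[m+1]\big)\qquad(k\ge0).$$
We have $J_0(X)\simeq\IP(X)$, and Proposition \ref{prop:J} computes all the $J_k(X)$ on $X$ itself. For fixed $d\ge2$, define a matrix $M=(M_{a,c})_{a,c\ge0}$ and polynomials $b_{l,k}$ with non-negative coefficients by
$$M_{a,c}=\sum_{k=|a-c|}^{a+c}\binom{d-1}{k+1}q^{\lround{(a+k-c)/2}},\qquad b_{l,k}(q)=\sum_sb_{l,k,s}\,q^s=(M^l)_{0,k}.$$

\begin{theo}\label{theo:Y}
Let $X\subset\PP^{m+1}$ be defined by any non-zero form $f$ of degree $d\ge2$, and let $Y_l$ be as in \eqref{eqn:Y}.
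\begin{enumerate}
\item There is an isomorphism of $\QQ$-Hodge structures
$$\IP(Y_l)\simeq\bigoplus_{k,s\ge0}J_k(X)(-l-k-s)^{\oplus b_{l,k,s}}.$$
If $X$ is smooth, or is a rational homology manifold, then only $k=0$ contributes.
\item $\IH^\bullet(Y_l)$ is of Hodge--Tate type if and only if $J_k(X)$ is so for $0\le k\le l(d-2)$.
\item Suppose $d\ge3$. Let $X'\subset\PP^{m+1}$ and $Y_l'$ come from a second form of degree $d$. If $\IH^\bullet(Y_l)\simeq\IH^\bullet(Y'_l)$ as Hodge structures for infinitely many $l$, then $J_k(X)\simeq J_k(X')$ for all $k$.
\end{enumerate}
\end{theo}

Part (3) says that no coarser invariant of $X$ could replace the $J_k(X)$ in (1). For $X_{l,d}$, we obtain a formula with positive terms, and with it the rate of growth in $l$.

\begin{coro}\label{coro:X}
The Hodge structure $\IP(X_{l,d})$ is of Hodge--Tate type, and
$$\sum_i\dim\IP^{2i}(X_{l,d})\,q^i=q^{l-1}\,b_{l,0}(q).$$
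Its total dimension equals that of the $\SO(3)$-invariants in $E^{\otimes l}$, where $E=\bigoplus_{k=0}^{d-2}D_k^{\oplus\binom{d-1}{k+1}}$. For $d\ge3$, there is a constant $\gamma_d>0$ such that
$$\dim\IP(X_{l,d})\sim\gamma_d\,\big((d-2)2^{d-1}+1\big)^l\,l^{-3/2}\qquad(l\to\infty).$$
\end{coro}

\begin{exam}[Cubic sevenfolds]
For $d=3$, we have $b_{1,0}=2$, $b_{2,0}=4+q$ and $b_{2,1}=5$. If $X$ is a smooth cubic fourfold, then $\IP(Y_1)\simeq H^4_{\prim}(X)(-1)^{\oplus2}$. If $X$ is a plane cubic, then
$$\IP(Y_2)\simeq\IP(X)(-2)^{\oplus4}\oplus\IP(X)(-3)\oplus J_1(X)(-3)^{\oplus5}.$$
Example \ref{exam:curves} gives $J_1(X)$, and we find the following values of $\dim\IH^i(Y_2)$.
\begin{center}
\begin{tabular}{l|cccccccc}
$i$&0&1&2&3&4&5&6&7\\\hline
$X$ smooth&1&0&1&0&1&8&1&10\\
$X$ cuspidal&1&0&1&0&1&0&1&0\\
$X$ irreducible nodal&1&0&1&0&1&0&6&0\\
$X$ a triangle&1&0&1&0&9&0&16&0
\end{tabular}
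\end{center}
The last row is $X_{3,3}$, and it agrees with \cite[Proposition 4.8]{Kim26}. The two middle rows show that $\IH^\bullet(X)$ does not determine $\IH^\bullet(Y_l)$.
\end{exam}

Theorem \ref{theo:main}(3) is false without homogeneity (Remark \ref{rema:failure}). There is nevertheless a Thom--Sebastiani theorem for all germs, if one works with complexes. Let $f\colon(\CC^n,0)\to(\CC,0)$ be a non-zero holomorphic germ with Milnor fiber $M_f$. We write $\widetilde{\IH}{}^j_0(f)$ for the local intersection cohomology $\cH^{j-n+1}\iota^*\IC_{f^{-1}(0)}$, taken modulo the constants if $j=0$.

\begin{theo}\label{theo:germs}
To every such germ one can attach a complex $C_f$ of finite-dimensional $\QQ$-vector spaces in degrees $0,\dots,n$, with an automorphism $T$. It is well defined up to $T$-equivariant homotopy equivalence, and it satisfies
$$H^{j+1}(C_f)\simeq\widetilde H^j(M_f),\qquad H^{j+2}\big(C_f^T\big)\simeq\widetilde{\IH}{}^j_0(f),\qquad(C_{f\oplus g},T)\simeq(C_f\otimes C_g,T\otimes T).$$
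In particular, for arbitrary non-zero germs $f_1,\dots,f_l$, we have
$$\widetilde{\IH}{}^j_0(f_1\oplus\dots\oplus f_l)\simeq H^{j+2}\big((C_{f_1}\otimes\dots\otimes C_{f_l})^T\big).$$
\end{theo}

Our starting point is the method of \cite[\S4]{Kim26}, which computes the class of $\ker N$ in a Grothendieck group using $\mathfrak{sl}_2$-representations. The main new observation is Theorem \ref{theo:main}(1): the modules $\cK_k(f)$ are mixed, yet their stalks are pure. We rewrite the $\mathfrak{sl}_2$ rule in terms of these modules. This introduces signs, and purity shows that they match the signs in the Euler characteristic, so that nothing cancels.

Theorem \ref{theo:germs} is a topological statement, and we do not settle its Hodge-theoretic refinement.

\begin{ques}
The terms of $C_f$ carry mixed Hodge structures by construction. Is there an isomorphism of complexes $\gr^WC_{f\oplus g}\simeq\gr^WC_f\star\gr^WC_g$ compatible with $N$?
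\end{ques}

\noindent\textbf{Organization of the paper.} Background is recalled in \S2. Parts (1) and (2) of Theorem \ref{theo:main} are proved in \S3, and part (3) in \S4. We deduce Theorem \ref{theo:Y} and Corollary \ref{coro:X} in \S5. Theorem \ref{theo:germs} is proved in \S6.

\section{Preliminaries}

\subsection{Hodge modules}
Our references are \cite{Sai88,Sai90}. All pure objects are polarizable. Mixed Hodge modules have finite length and pure ones are semisimple, and the same holds for monodromic ones. Hence the Grothendieck group of monodromic mixed Hodge modules is graded by weight, and a direct sum of pure objects is determined up to isomorphism by its class. We write $\LL$ for the class of $\QQ(-1)$. We abbreviate $\bigoplus_j\cH^j\iota^*$ to $\cH^\bullet\iota^*$.

The functor $\iota^*$ does not increase weights, and direct image does not decrease them. This has a well-known consequence, used for instance in \cite{DL91}.

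\begin{lemm}\label{lemm:conic}
Let $\CC^*$ act linearly on $\CC^n$ with positive weights. Let $\cM$ be a pure Hodge module of weight $w$, constructible with respect to a $\CC^*$-stable stratification. Then $\cH^j\iota^*\cM$ is pure of weight $w+j$.
\end{lemm}
\begin{proof}
The action contracts $\CC^n$ to the origin, so the restriction $H^j(\CC^n,\cM)\to\cH^j\iota^*\cM$ is an isomorphism \cite[\S3.7]{KS90}. The source has weights $\ge w+j$ and the target has weights $\le w+j$.
\end{proof}

We also need the cone formula. Let $\pi\colon\CC^n\setminus0\to\PP^{n-1}$ be the projection, and let $\cM$ be a pure Hodge module on $\CC^n$ that restricts to $\pi^*\cM'[1]$. Then
\begin{equation}\label{eqn:cone}
\cH^j\iota^*\cM\simeq H^j(\CC^n\setminus0,\cM)\simeq H^{j+1}_{\prim}(\PP^{n-1},\cM')\qquad\text{for }j<0.
\end{equation}
The first isomorphism holds because $\cM$ is the sum of an intermediate extension and a module supported at $0$. The second follows from the Gysin sequence and hard Lefschetz.

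\subsection{Nearby and vanishing cycles}
Let $f$ be a non-zero polynomial or germ in $n$ variables with $f(0)=0$, and let $Z_f=f^{-1}(0)_{\mathrm{red}}$. Let $\psi_f$ be the nearby cycles of $\QQ^H_{\CC^n}[n]$. By $\im N^k$ we mean the image of $N^k\colon\varphi_f(k)\to\varphi_f$, and similarly for $\psi_f$.

The usual weight filtration on $\psi_f$ is the monodromy filtration of $N$ centered at $n-1$. We have $\varphi_{f,\ne1}=\psi_{f,\ne1}$, while on $\varphi_{f,1}$ the center is $n$. In our convention for monodromic weights, the center is therefore $n$ on all of $\varphi_f$.

A monodromy filtration with center $w$ satisfies $W_{w-k}\cap\ker N=\ker N\cap\im N^k$ for $k\ge0$; see \cite[\S1.6]{Del80}. Thus $\cK_k(f)$ has weights $\le n-k$, and
$$\cP_k(f)\coloneqq\cK_k(f)/\cK_{k+1}(f)$$
is pure of weight $n-k$. The Lefschetz decomposition of $\gr^W\varphi_f$ gives
\begin{equation}\label{eqn:lefschetz}
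[\varphi_f]=\sum_{k\ge0}\langle k\rangle\,[\cP_k(f)],\qquad\text{where }\langle k\rangle=1+\LL+\dots+\LL^k.
\end{equation}

The case $k=0$ of the next lemma is \cite[Lemma 2.1]{Kim26}; see also \cite{Mas18}.

\begin{lemm}\label{lemm:unipotent}
For $k\ge0$, we have $\cK_k(f)_1(1)\simeq W_{n-2-k}\big(\QQ^H_{Z_f}[n-1]\big)$. In particular, there is an exact sequence
\begin{equation}\label{eqn:defect}
0\to\cK_0(f)_1(1)\to\QQ^H_{Z_f}[n-1]\to\IC^H_{Z_f}\to0,
\end{equation}
and $\cH^{j-n+2}\iota^*\cK_0(f)_1(1)\simeq\widetilde{\IH}{}^j_0(f)$ for all $j$.
\end{lemm}
\begin{proof}
The map $\mathrm{can}\colon\psi_{f,1}\to\varphi_{f,1}$ is onto, with kernel $\QQ^H_{Z_f}[n-1]$. The map $\mathrm{Var}\colon\varphi_{f,1}(1)\to\psi_{f,1}$ is injective, and the composition of the two is $N$. So inside $\psi_{f,1}$ we have $\ker N=\QQ^H_{Z_f}[n-1]$ and $\im N\simeq\varphi_{f,1}(1)$. This identifies $\cK_k(f)_1(1)$ with $\ker N\cap\im N^{k+1}=W_{n-2-k}\cap\ker N$.

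The top weight quotient of $\QQ^H_{Z_f}[n-1]$ is $\IC^H_{Z_f}$ by \cite[\S4.5]{Sai90}, which gives \eqref{eqn:defect}. The last claim follows from the long exact sequence of stalks, since the constants inject into $\cH^{-n+1}\iota^*\IC_{Z_f}$.
\end{proof}

\subsection{Convolution}\label{sec:convolution}
Let $A$ and $B$ be monodromic Hodge structures, and choose $e$ with $T_s^e=1$ on both. Let $\zeta$ be the generator of $\mu_e$ whose action on $H^0(\{u^e=1\})$ is the monodromy of $u^e$. We let $\zeta$ act on $A$ and $B$ by $T_s$. The group $\mu_e\times\mu_e$ also acts on the affine Fermat curve $\Phi_e=\{u^e+v^e=1\}\subset\CC^2$.

\begin{defi}
The \emph{convolution} of $A$ and $B$ is
$$A\star B=(A_1\otimes B)\oplus(A_{\ne1}\otimes B_1)\oplus\Big((A_{\ne1}\otimes B_{\ne1})\otimes_{\QQ[\mu_e\times\mu_e]}\gr^WH^1(\Phi_e)\Big),$$
with the automorphism induced by $T_s\otimes T_s$. For monodromic mixed Hodge modules, we use the same formula with $\boxtimes$ in place of the tensor product of $A$ and $B$.
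\end{defi}

The result does not depend on $e$, since $\Phi_e$ is a quotient of $\Phi_{ee'}$. Each pair $(\chi,\chi')$ of non-trivial characters occurs once in $H^1(\Phi_e,\CC)$. It has weight $2$ if $\chi\chi'=1$ and weight $1$ otherwise. Hence $\star$ preserves purity and adds monodromic weights. It is exact in each variable, and it commutes with $\iota^*$ by the K\"unneth formula.

The only Thom--Sebastiani input for Theorem \ref{theo:main} is an identity of classes. It is the Hodge realization of the motivic theorem of Denef--Loeser \cite{DL99}, in the relative form of \cite{GLM06}. A version for filtered $D$-modules is in \cite{MSS20}.

\begin{prop}\label{prop:TS}
If $f$ and $g$ are weighted homogeneous, then $[\varphi_{f\oplus g}]=[\varphi_f\star\varphi_g]$ in the Grothendieck group of monodromic mixed Hodge modules.
\end{prop}
\begin{proof}
By Euler's identity, the critical locus of $f\oplus g$ lies in $Z_f\times Z_g$. Over $Z_f\times Z_g$, the motivic vanishing cycle of $f\oplus g$ is the motivic convolution of those of $f$ and $g$ \cite[Theorem 5.18]{GLM06}. The Hodge realization of the motivic vanishing cycle of $f$ is $[\varphi_f]$ \cite[Proposition 3.17]{GLM06}. So it remains to compare the two convolutions.

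The motivic convolution is the balanced product over $\mu_e\times\mu_e$ of the external product with $[F_0]-[F_1]$, where $F_t=\{u^e+v^e=t\}\subset(\CC^*)^2$. Let $\overline\Phi_e$ be the projective Fermat curve. Let $R_u,R_v,R_\infty$ be the permutation representations on its points with $u=0$, with $v=0$, and at infinity. The equivariant Hodge classes of $F_0$ and $F_1$ are
$$(\LL-1)R_\infty\qquad\text{and}\qquad1-[H^1(\overline\Phi_e)]+\LL-R_u-R_v-R_\infty.$$
Their difference is
$$(R_u+R_v-1)+[H^1(\overline\Phi_e)]+\LL(R_\infty-1)=(R_u+R_v-1)+[H^1(\Phi_e)].$$
The first term is the part of the regular representation where $\chi=1$ or $\chi'=1$. It yields the first two summands of $\star$, and the second term yields the third.
\end{proof}

\section{Purity}

In this section $f$ is weighted homogeneous in $n$ variables. We write $\cK_k$ and $\cP_k$ for $\cK_k(f)$ and $\cP_k(f)$. The perverse sheaf $\varphi_f$ is isomorphic to its translates under $\CC^*$, so it is constructible for a $\CC^*$-stable Whitney stratification. The same then holds for its subquotients. By Lemma \ref{lemm:conic},
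\begin{equation}\label{eqn:P-pure}
\cH^j\iota^*\cP_k\text{ is pure of weight }n-k+j.
\end{equation}
The following proposition contains Theorem \ref{theo:main}(1).

\begin{prop}\label{prop:purity}
For all $k\ge0$ and all $j$, the monodromic Hodge structure $\cH^j\iota^*\cK_k$ is pure of weight $n-k+j$. Moreover, $\cH^\bullet\iota^*\cP_k\simeq I_k(f)\oplus I_{k+1}(f)$.
\end{prop}

We treat $k=0$ first.

\begin{lemm}\label{lemm:base}
The monodromic Hodge structure $\cH^j\iota^*\cK_0$ is pure of weight $n+j$.
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:unipotent}, the fixed part of $T_s$ is a quotient of $\cH^{j-1}\iota^*\IC^H_{Z_f}(-1)$. This is pure of weight $n+j$ by Lemma \ref{lemm:conic}.

For the other part, choose $e$ with $T_s^e=1$ on $\psi_f$, and let $V=\{z^e=f(x)\}\subset\CC^{n+1}$. This variety is stable under a $\CC^*$-action with positive weights, and none of its components lies in $\{z=0\}$. Put $\Psi=\psi_z\IC^H_V$. As a perverse sheaf on $Z_f$, it is $\psi_f$ with the unipotent monodromy $T^e$. Since $\IC_V^H$ has no subobject or quotient supported in $\{z=0\}$, we have
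$$\ker(N|\Psi)\simeq\IC^H_V|_{z=0}[-1].$$
By Lemma \ref{lemm:conic}, $\cH^j\iota^*\ker(N|\Psi)$ is pure of usual weight $n-1+j$. On the other hand, the submodule $\ker N\cap\im N$ of $\Psi$ has weights $\le n-2$. Hence the map
$$\cH^j\iota^*(\ker N\cap\im N)\to\cH^j\iota^*\ker N$$
is zero. This statement involves only the underlying perverse sheaves, so it holds for $\psi_f$ and for its summand $\varphi_{f,\ne1}$. It follows that $(\cH^j\iota^*\cK_0)_{\ne1}$ injects into $\cH^j\iota^*\cP_0$. We conclude by \eqref{eqn:P-pure}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:purity}]
We use induction on $k$, starting from Lemma \ref{lemm:base}. Suppose that $\cH^j\iota^*\cK_k$ is pure of weight $n-k+j$ for all $j$. The group $\cH^j\iota^*\cK_{k+1}$ has weights $\le n-k-1+j$, so its map to $\cH^j\iota^*\cK_k$ is zero. The long exact sequence of stalks therefore breaks into short exact sequences
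$$0\to\cH^j\iota^*\cK_k\to\cH^j\iota^*\cP_k\to\cH^{j+1}\iota^*\cK_{k+1}\to0.$$
By \eqref{eqn:P-pure}, the last term is pure of weight $n-(k+1)+(j+1)$. This completes the induction. The sequences split by semisimplicity, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(2)]
The stalk $\cH^i\iota^*\IC_{C(X)}$ vanishes for $i\ge0$, and it is given by \eqref{eqn:cone} for $i<0$. Hence $\widetilde{\IH}{}^j_0(f)\simeq\IP^j(X)$. Now apply Lemma \ref{lemm:unipotent}.
\end{proof}

\section{Intersection cohomology of a sum}

Let $f$ and $g$ be weighted homogeneous in $n$ and $n'$ variables. We first prove a signed form of the rule for Hodge modules, and then pass to stalks.

\begin{prop}\label{prop:signed}
For $c\ge0$, we have
$$[\cK_c(f\oplus g)]=\sum_{|a-b|\le c\le a+b}(-1)^{a+b-c}\,\LL^{\lround{(a+b-c)/2}}\,[\cK_a(f)\star\cK_b(g)].$$
\end{prop}

The graded pieces obey the usual rule for $\mathfrak{sl}_2$.

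\begin{lemm}\label{lemm:sl2}
We have $[\cP_c(f\oplus g)]=\sum\LL^i\,[\cP_a(f)\star\cP_b(g)]$, where the sum is over the triples $(a,b,i)$ with $0\le i\le\min(a,b)$ and $a+b-2i=c$.
\end{lemm}
\begin{proof}
Let $x_c$ be the difference of the two sides. It is homogeneous of weight $n+n'-c$. We combine Proposition \ref{prop:TS}, formula \eqref{eqn:lefschetz}, and the identity
$$\langle a\rangle\langle b\rangle=\sum_{i=0}^{\min(a,b)}\LL^i\langle a+b-2i\rangle$$
to obtain $\sum_c\langle c\rangle x_c=0$. Suppose that some $x_c$ is non-zero, and take $c$ maximal. Then $x_c$ is the component of weight $n+n'-c$ of this sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signed}]
Since $[\cK_c]=\sum_{c'\ge c}[\cP_{c'}]$, Lemma \ref{lemm:sl2} gives
$$[\cK_c(f\oplus g)]=\sum_{i\ge0}\LL^i\sum_{(a,b)\in S_i}[\cP_a(f)\star\cP_b(g)],\qquad S_i=\{(a,b):a,b\ge i,\ a+b\ge c+2i\}.$$
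Fix $i$, $a$ and $b$. The integers $s\in[0,c]$ with $a\ge i+s$ and $b\ge i+c-s$ form an interval, which is non-empty exactly when $(a,b)\in S_i$. A non-empty interval of integers has one more element than it has pairs of consecutive elements. So the indicator function of $S_i$ is
$$\sum_{s=0}^c\mathbf 1\{a\ge i+s,\ b\ge i+c-s\}-\sum_{s=0}^{c-1}\mathbf 1\{a\ge i+s+1,\ b\ge i+c-s\}.$$
It follows that
$$[\cK_c(f\oplus g)]=\sum_{i\ge0}\LL^i\left(\sum_{s=0}^c[\cK_{i+s}(f)\star\cK_{i+c-s}(g)]-\sum_{s=0}^{c-1}[\cK_{i+s+1}(f)\star\cK_{i+c-s}(g)]\right).$$
The pairs of indices in the first inner sum are the pairs $(a,b)$ with $|a-b|\le c$ and $a+b-c=2i$. Those in the second are the pairs with $|a-b|\le c$ and $a+b-c=2i+1$. This is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(3)]
Let $I_k^w(f)$ be the part of weight $w$ of $I_k(f)$. By Proposition \ref{prop:purity}, it is $\cH^{w-n+k}\iota^*\cK_k(f)$. Therefore
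$$[\iota^*\cK_k(f)]=(-1)^{n-k}\sum_w(-1)^w[I_k^w(f)].$$
The same holds for $g$ and for $f\oplus g$. We apply $\iota^*$ to Proposition \ref{prop:signed}. Since
$$(-1)^{a+b-c}(-1)^{n-a}(-1)^{n'-b}=(-1)^{n+n'-c},$$
we obtain
$$\sum_w(-1)^w[I_c^w(f\oplus g)]=\sum_{|a-b|\le c\le a+b}\ \sum_{w',w''}(-1)^{w'+w''}\,\LL^{\lround{(a+b-c)/2}}\,[I_a^{w'}(f)\star I_b^{w''}(g)].$$
Each term on the right is pure of a weight congruent to $w'+w''$ modulo $2$. So on both sides, all terms of weight $w$ carry the sign $(-1)^w$. Comparing the components of each weight and using semisimplicity gives (3).

The final formula of Theorem \ref{theo:main} follows by applying (3) to $(f_1\oplus\dots\oplus f_{i-1})\oplus f_i$ for $i=2,\dots,l$, and then applying (2).
\end{proof}

\begin{rema}\label{rema:failure}
Homogeneity cannot be dropped. If $f$ and $g$ are germs with isolated singularities, then the $\cK_k$ are vector spaces placed in degree $0$. The classical Thom--Sebastiani theorem and the proof above show that Proposition \ref{prop:signed} holds for their dimensions. For $c=1$, the term $a=b=1$ has a minus sign. Hence Theorem \ref{theo:main}(3) overestimates $\dim I_1(f\oplus g)$ whenever $N\ne0$ for both germs. This happens for two copies of the cusp singularity $xyz+x^4+y^4+z^4$.
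\end{rema}

\section{Appending monomials}

\subsection{The Hodge structures $J_k(X)$}
Let $X\subset\PP^{m+1}$ be defined by a form $f$, so that $n=m+2$. Lemma \ref{lemm:unipotent} gives
\begin{equation}\label{eqn:J}
J_k(X)\simeq I_k(f)_1(1).
\end{equation}
Write $J_k^w(X)$ for the part of weight $w$, and set $J_{-1}(X)=\QQ$. Put $\cG_k=\gr^W_{m+1-k}\big(\QQ^H_{C(X)}[m+1]\big)$. The next result determines the $J_k(X)$ recursively.

\begin{prop}\label{prop:J}
For $k\ge0$, we have $\cH^\bullet\iota^*\cG_k\simeq J_{k-1}(X)\oplus J_k(X)$. Moreover, $J_k^w(X)=0$ for $w>m-k$, and
$$J^w_{k-1}(X)\oplus J^w_k(X)\simeq H^{w-m+k}_{\prim}\big(X,\gr^W_{m-k}\QQ^H_X[m]\big)\qquad\text{for }w\le m-k.$$
If $X$ is a rational homology manifold, then $J_k(X)=0$ for $k\ge1$.
\end{prop}
\begin{proof}
We have $\cG_0=\IC^H_{C(X)}$, and $\cG_k\simeq\cP_{k-1}(f)_1(1)$ for $k\ge1$. So the first claim follows from \eqref{eqn:defect} and Proposition \ref{prop:purity}. By purity, $J_k^w(X)$ is the stalk of a perverse sheaf in degree $w-m+k$, and it vanishes if this degree is positive.

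The part of weight $w$ of $\cH^\bullet\iota^*\cG_k$ lies in degree $w-m+k-1$, which is negative for $w\le m-k$. Away from the vertex, $\cG_k$ is the shifted pullback of $\gr^W_{m-k}\QQ^H_X[m]$. The displayed formula now follows from \eqref{eqn:cone}.

If $X$ is a rational homology manifold, then $\cK_0(f)_1$ is supported at the origin by \eqref{eqn:defect}. It is then pure of weight $n$ by Lemma \ref{lemm:base}. Its submodule $\cK_1(f)_1$ has weights $<n$, so it is zero.
\end{proof}

\begin{exam}[Plane curves]\label{exam:curves}
Let $X$ be a plane curve with $r$ irreducible components and with $\beta_p$ branches at the point $p$. Then $\gr_0^W\QQ_X^H[1]$ is a sum of skyscrapers of ranks $\beta_p-1$, and $J_0^0(X)=\QQ^{r-1}$. Hence $J_1(X)$ is a trivial Hodge structure of dimension $1-r+\sum_p(\beta_p-1)$, and $J_k(X)=0$ for $k\ge2$.
\end{exam}

\begin{lemm}\label{lemm:arrangement}
If $X$ is a union of hyperplanes and $U=\PP^{m+1}\setminus X$, then $J_k(X)$ is a trivial Hodge structure of dimension $h^{k+1}(U)=\dim H^{k+1}(U)$.
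\end{lemm}
\begin{proof}
Let $\mu$ be the M\"obius function of the lattice of flats of the arrangement $C(X)\subset\CC^n$. Its sign at a flat $L$ is $(-1)^{\operatorname{codim}L}$. By inclusion--exclusion,
$$\big[\QQ^H_{C(X)}[n-1]\big]=\sum_{L\ne\CC^n}|\mu(L)|\,\big[\QQ_L^H[\dim L]\big].$$
Thus $\cG_k$ is the sum of the terms with $\operatorname{codim}L=k+1$. Its stalk is a trivial Hodge structure of dimension
$$\sum_{\operatorname{codim}L=k+1}|\mu(L)|=h^{k+1}(\CC^n\setminus C(X))=h^k(U)+h^{k+1}(U).$$
The first equality is the theorem of Orlik--Solomon \cite{OS80}. The second holds because $\CC^n\setminus C(X)\simeq U\times\CC^*$. We conclude by Proposition \ref{prop:J} and induction on $k$.
\end{proof}

\subsection{The hypersurfaces $Y_l$ and $X_{l,d}$}
Put $g_l=y_{11}\cdots y_{1d}+\dots+y_{l1}\cdots y_{ld}$, and let $E$ be as in Corollary \ref{coro:X}.

\begin{lemm}\label{lemm:monomials}
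We have $I_k(g_l)\simeq\bigoplus_s\QQ(-l-s)^{\oplus b_{l,k,s}}$, with trivial action of $T_s$. The number $b_{l,k}(1)$ is the multiplicity of $D_k$ in $E^{\otimes l}$. It is non-zero if and only if $k\le l(d-2)$.
\end{lemm}
\begin{proof}
The monodromy of $g_1$ is unipotent, since $g_1$ defines a reduced normal crossing divisor. The complement of $\{g_1=0\}$ in $\PP^{d-1}$ is a torus. By \eqref{eqn:J} and Lemma \ref{lemm:arrangement}, we get
$$I_k(g_1)\simeq\QQ(-1)^{\oplus\binom{d-1}{k+1}}.$$
This is the first claim for $l=1$. The condition $|a-k|\le c\le a+k$ is equivalent to $|a-c|\le k\le a+c$. So Theorem \ref{theo:main}(3) gives
$$[I_c(g_{l+1})]=\LL\sum_a[I_a(g_l)]\,M_{a,c}(\LL),$$
and the first claim follows by induction.

By the Clebsch--Gordan rule, $M_{a,c}(1)$ is the multiplicity of $D_c$ in $D_a\otimes E$. It is non-zero if and only if $|a-c|\le d-2$. This proves the other two claims.
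\end{proof}

\begin{lemm}\label{lemm:laplace}
Let $d\ge3$, and let $(x_k)_{k\ge0}$ be a non-zero real sequence with finite support. Then there are $\gamma\ne0$ and an integer $\nu\ge0$ such that
$$\sum_kx_k\,b_{l,k}(1)\sim\gamma\,(\dim E)^l\,l^{-\nu-3/2}\qquad(l\to\infty).$$
If all $x_k\ge0$, then $\nu=0$ and $\gamma>0$.
\end{lemm}
\begin{proof}
The character of $D_k$ at a rotation of angle $\theta$ is $\chi_k(\theta)=\sum_{|j|\le k}e^{ij\theta}$. Put $\xi=\sum_kx_k\chi_k$, and let $\chi_E$ be the character of $E$. By Weyl's integration formula,
$$\sum_kx_k\,b_{l,k}(1)=\frac1\pi\int_0^\pi\xi(\theta)\,\chi_E(\theta)^l\,(1-\cos\theta)\,d\theta.$$
The weights $0$ and $1$ both occur in $E$, since $d\ge3$. Hence $|\chi_E(\theta)|<\dim E$ for $0<\theta\le\pi$, and $\chi_E(\theta)=\dim E\cdot(1-\beta\theta^2+O(\theta^4))$ with $\beta>0$. The function $\xi$ is even, analytic and non-zero, so $\xi(\theta)\sim\alpha\theta^{2\nu}$ at $0$ for some $\alpha\ne0$. Laplace's method gives the asymptotic formula, with $\gamma$ a positive multiple of $\alpha$. If all $x_k\ge0$, then $\xi(0)>0$.
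\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Y}]
Since $T_s$ is trivial on $I_k(g_l)$, Theorem \ref{theo:main} gives
$$\IP(Y_l)\simeq I_0(f\oplus g_l)_1(1)\simeq\bigoplus_kJ_k(X)\otimes I_k(g_l)(-k).$$
Part (1) follows from Lemma \ref{lemm:monomials} and Proposition \ref{prop:J}. A twist of $J_k(X)$ occurs in this direct sum exactly when $k\le l(d-2)$, which proves (2).

For (3), put $\delta_k=[J_k(X)]-[J_k(X')]$. By (1), we have
$$\sum_k\LL^k\,b_{l,k}(\LL)\,\delta_k=0$$
for infinitely many $l$. The Grothendieck group of polarizable Hodge structures is a free $\ZZ[\LL^{\pm1}]$-module, with a basis given by the simple objects up to Tate twist. Suppose that some $\delta_k$ is non-zero. Taking a suitable coordinate, we find Laurent polynomials $x_k(q)$, not all zero, such that $\sum_kq^k\,b_{l,k}(q)\,x_k(q)=0$ for infinitely many $l$. We divide the $x_k$ by the largest power of $q-1$ dividing all of them, and set $q=1$. The resulting relation contradicts Lemma \ref{lemm:laplace}. So all $\delta_k$ vanish, and (3) follows by semisimplicity.
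\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:X}]
We have $\IP(X_{l,d})\simeq I_0(g_l)(1)$ by Theorem \ref{theo:main}(2). Apply Lemmas \ref{lemm:monomials} and \ref{lemm:laplace}, together with
\[\dim E=\sum_{j=1}^{d-1}(2j-1)\binom{d-1}{j}=(d-2)2^{d-1}+1.\qedhere\]
\end{proof}

\begin{exam}[Hyperplane arrangements]
Let $f$ be a product of $d$ pairwise non-proportional linear forms, and let $U=\PP^{m+1}\setminus X$. By Theorem \ref{theo:Y} and Lemma \ref{lemm:arrangement}, every $\IH^\bullet(Y_l)$ is of Hodge--Tate type, and
$$\dim\IP^{2i}(Y_1)=\binom{d-1}{i}\,h^i(U)\qquad(i\ge1).$$
Thus $\IH^\bullet(Y_1)$ recovers the Betti numbers of $U$, although $\IH^\bullet(X)$ depends only on $m$ and $d$.
\end{exam}

\section{Arbitrary germs}

It remains to prove Theorem \ref{theo:germs}. In this section we work with germs at the origin of perverse sheaves of $\QQ$-vector spaces. Taking stalk cohomology does not commute with taking the kernel of $T-1$, so we replace the stalk by a complex of exact functors. The construction rests on Beilinson's gluing \cite{Bei87}. Similar complexes of iterated nearby and vanishing cycles appear in \cite{Mas94}.

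\begin{lemm}\label{lemm:complex}
A system of coordinates $z_1,\dots,z_n$ determines a $\QQ$-linear exact functor $C$ from perverse sheaves on $(\CC^n,0)$ to complexes of finite-dimensional vector spaces in degrees $-n,\dots,0$. It has the following properties.
\begin{enumerate}
\item There are natural isomorphisms $H^j(C(P))\simeq\cH^j\iota^*P$.
\item There is a natural isomorphism $C(P\boxtimes P')\simeq C(P)\otimes C(P')$, where the product is given the concatenated coordinates.
\item The functors attached to two coordinate systems are joined by a chain of natural quasi-isomorphisms between $\QQ$-linear exact functors with values in bounded complexes of finite-dimensional vector spaces.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $z$ be a coordinate and let $j$ be the inclusion of $\{z\ne0\}$. The functors $\psi_{z,1}$ and $\varphi_{z,1}$ are exact. By \cite{Bei87} (see also \cite[2.23]{Sai90}), there is an exact functor $\xi_z$ with natural exact sequences
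$$0\to\psi_{z,1}P\to\xi_zP\to P\to0,\qquad0\to j_!j^*P\to\xi_zP\to\varphi_{z,1}P\to0,$$
such that the composition $\psi_{z,1}P\to\varphi_{z,1}P$ is $\mathrm{can}$. Consider the complexes
$$\Delta_zP=[\psi_{z,1}P\to\varphi_{z,1}P],\qquad\Delta_z'P=[\psi_{z,1}P\to\xi_zP]$$
in degrees $-1$ and $0$. We extend $\Delta_z$ and $\Delta'_z$ to bounded complexes of perverse sheaves by taking total complexes. There are natural maps
\begin{equation}\label{eqn:zigzag}
P\longleftarrow\Delta'_zP\longrightarrow\Delta_zP.
\end{equation}
The left one is a quasi-isomorphism. The right one is termwise surjective, and the terms of its kernel have zero stalk at the origin.

Define $C=\Delta_{z_n}\cdots\Delta_{z_1}$. The terms of $C(P)$ are supported at the origin, so they are vector spaces, and they depend exactly on $P$. Both maps in \eqref{eqn:zigzag} become isomorphisms after applying the realization functor of \cite[\S3.1]{BBD82} followed by $\iota^*$. Using this $n$ times gives (1).

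Nearby and vanishing cycles along a function on one factor commute with external products, compatibly with $\mathrm{can}$. This gives (2).

For (3), let $C'$ come from another coordinate system. Iterating \eqref{eqn:zigzag} joins $P$ to $C(P)$ by a chain of natural maps. Apply $C'$ to this chain. The left arrows become quasi-isomorphisms because $C'$ is exact. The right arrows do as well, because their kernels become acyclic by (1). Finally, $C'$ is the identity on objects supported at the origin, so the resulting chain joins $C'(P)$ to $C(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:germs}]
Put $C_f=C(\varphi_f)[-n]$, with the automorphism induced by the monodromy. The first isomorphism follows from Lemma \ref{lemm:complex}(1), since $\cH^{j-n+1}\iota^*\varphi_f\simeq\widetilde H^j(M_f)$.

The kernel of $T-1$ on $\varphi_f$ is $\cK_0(f)_1$. Since $C$ is exact, we have $C_f^T=C(\cK_0(f)_1)[-n]$. Lemma \ref{lemm:complex}(1) and Lemma \ref{lemm:unipotent} now give the second isomorphism.

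By \cite{Mas01}, the restriction of $\varphi_{f\oplus g}$ to $Z_f\times Z_g$ is isomorphic to $\varphi_f\boxtimes\varphi_g$, with monodromy $T\boxtimes T$. Near the origin, $\varphi_{f\oplus g}$ is supported on $Z_f\times Z_g$. So Lemma \ref{lemm:complex}(2) gives the third isomorphism.

Finally we check independence of the coordinates. Let $B$ be the cone of one of the quasi-isomorphisms in Lemma \ref{lemm:complex}(3). It is an exact functor with values in acyclic complexes. For every finite-dimensional $\QQ[T^{\pm1}]$-module $L$, exactness gives
$$\Hom_T\big(L,B(\varphi_f)\big)=B\big((L^\vee\otimes\varphi_f)^T\big),$$
and the right side is acyclic. Taking for $L$ the terms of the bounded complex $B(\varphi_f)$, we see that $\Hom_T^\bullet(B(\varphi_f),B(\varphi_f))$ is acyclic. Hence $B(\varphi_f)$ is equivariantly contractible, and each map in the chain is an equivariant homotopy equivalence.
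\end{proof}

\begin{rema}
The complex $C_f$ contains more information than its cohomology. For $f=xyz$, the monodromy acts trivially on $H^3(C_f)\simeq\widetilde H^2(M_f)\simeq\QQ$. However, $H^3(C_f^T)\simeq\widetilde{\IH}{}^1_0(f)=0$, because the normalization of $Z_f$ is smooth.
\end{rema}

\end{document}
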